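\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Res}{Res}

\title{Gold Functions and Their Switchings Have No Quadratic APN Extension of Bounded Codimension in Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

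\begin{document}
\maketitle

\begin{abstract}
Beierle and Carlet proved that, for $n>5$, neither the Gold functions nor the switched cube functions over $\F_{2^n}$ extend to a quadratic APN function of maximum linearity in dimension $n+1$. We show that for large $n$ the hypothesis on the linearity can be dropped and any fixed number of dimensions can be added. For every $k$ and all sufficiently large $n$, odd or even, a Gold function over $\F_{2^n}$ is not a restriction of any quadratic APN function in the dimensions $n+1,\dots,n+k$. This remains true after $k$ switchings and after modifications outside a subspace of codimension $k$. The threshold on $n$ is not explicit.
\end{abstract}

\section{Introduction and Preliminaries}
An \emph{$(N,N')$-function} is a function $T\colon\F_2^N\to\F_2^{N'}$. If $N=N'$, we speak of a function in dimension $N$. We identify $\F_2^n$ with the field $\F_{2^n}$ and write $\tr$ for its absolute trace. The \emph{degree} of a function is its algebraic degree. We call $T$ \emph{quadratic} if its degree is at most 2, so that
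\[B_T(x,y)\coloneqq T(x+y)+T(x)+T(y)+T(0)\]
is bilinear and alternating. The function $T$ is \emph{almost perfect nonlinear (APN)} if each equation $T(x+a)+T(x)=b$ with $a\neq0$ has at most two solutions. For quadratic $T$, this says that $B_T(x,y)\neq0$ whenever $x$ and $y$ are linearly independent. The basic examples are the \emph{Gold functions} $x\mapsto x^{2^t+1}$ over $\F_{2^n}$, where $\gcd(t,n)=1$, see~\cite{Nyberg}.

One way of looking for new APN functions is to enlarge known ones. It was studied by Kalgin and Idrisova~\cite{KI} and by Beierle, Leander and Perrin~\cite{BLP}, and for $N\neq N'$ by Taniguchi, Polujan, Pott and Arshad~\cite{TPPA}.

\begin{definition}[cf.~\cite{BLP}]
A function $G$ in dimension $m$ is a \emph{restriction} of $T$, and $T$ is an \emph{extension} of $G$, if $G=\psi\circ T\circ\iota$ for an affine injection $\iota$ and an affine surjection $\psi$.
\end{definition}

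Up to EA-equivalence, a quadratic extension of $F\colon\F_{2^n}\to\F_{2^n}$ in dimension $n+1$ has the form
\[(x,y)\mapsto\big(F(x)+yL(x),\ r(x)+y\ell(x)\big),\qquad (x,y)\in\F_{2^n}\times\F_2,\]
with $L$ and $\ell$ linear and $r$ a quadratic Boolean function. If some such extension with $r=0$ is APN, then $F$ is called \emph{0-extendable}. These extensions account for all quadratic APN functions of maximum linearity~\cite{BLP}. Beierle and Carlet~\cite{BC} showed that, for $n>5$, the Gold functions and the quadratic APN functions $x^3+\mu(x)$ with $\mu$ Boolean are not 0-extendable. Further constraints on APN functions of high linearity were obtained in~\cite{BGKV,BK}.

Allowing $r\neq0$ makes a real difference. Only four classes of quadratic APN functions in dimension 7 are 0-extendable, whereas almost all of them have a quadratic APN extension in dimension 8. This led the authors of~\cite{BLP} to conjecture that there are arbitrarily long chains of APN functions, each extending the previous one by one dimension. To our knowledge, no infinite family of quadratic APN functions has been shown to admit no quadratic APN extension in dimension $n+1$. We prove this for both classes considered in~\cite{BC}, and for any fixed number of added dimensions.

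\begin{theorem}\label{thm:ext}
For every $k\geq1$ there is an integer $n_0(k)$ with the following property. Let $n\geq n_0(k)$, let $\gcd(t,n)=1$, and let
\[G(x)=x^{2^t+1}+\sum_{j=1}^k z_j\,\mu_j(x)+\sum_{j=1}^k\tr(a_jx)\,L_j(x),\]
where $z_j,a_j\in\F_{2^n}$, the $\mu_j$ are Boolean functions and the $L_j$ are linear maps on $\F_{2^n}$. Then $G$ has no quadratic APN extension in any of the dimensions $n+1,\dots,n+k$.
\end{theorem}

The first sum covers the switchings of~\cite{EP} and the family $x^3+\tr(x^9)$ of~\cite{BCL}. The second covers the modifications on hyperplanes of~\cite{TPPA}. Theorem~\ref{thm:ext} is a special case of the following statement, in which the common restriction need not be APN.

\begin{theorem}\label{thm:main}
For every $k\geq1$ there is an integer $n_0(k)$ with the following property. Let $n\geq n_0(k)$, let $F$ be a Gold function over $\F_{2^n}$, and let $T$ be a quadratic APN $(N,N')$-function with $N'\leq n+k$. If $F$ and $T$ have a common restriction in dimension $n-k$, then $N\leq n$.
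\end{theorem}

Indeed, $G$ and $x^{2^t+1}$ agree on a subspace of codimension $k$ modulo a subspace of dimension $k$. They therefore have a common restriction in dimension $n-k$, and it is a restriction of every extension of $G$.

\begin{remark}\label{rem:2n}
Some bound on the number of added dimensions is necessary. One of $t$ and $t+n$ is coprime to $2n$, so every Gold function in dimension $n$ is a restriction of a Gold function in dimension $2n$. Our proof uses compactness and gives no value for $n_0(k)$. In particular, it does not replace the results of~\cite{BC} in small dimensions.
\end{remark}

From now on, $\sigma=2^t$ and $F(x)=x^{\sigma+1}$, so that $B_F(x,y)=xy^\sigma+x^\sigma y$. Exponents are read modulo $2^n-1$. The following observation turns our problem into one about common zeros of trace functions.

\begin{proposition}\label{prop:trace}
Let $L$ be a linear map on $\F_{2^n}$, let $x\neq0$, and suppose that $w=L(x)x^{-1-\sigma}$ has trace zero. Then there is a $y$ such that $B_F(x,y)=L(x)$ and $\tr(my)=\tr(wq)$ for all $m,q\in\F_{2^n}$ with $q+q^{1/\sigma}=xm$.
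\end{proposition}
\begin{proof}
Write $w=z+z^\sigma$ and put $y=xz$. Then $B_F(x,y)=x^{\sigma+1}w=L(x)$, and $\tr(my)=\tr((q+q^{1/\sigma})z)=\tr(q(z+z^\sigma))$.
\end{proof}

As in~\cite{BC}, we show that Boolean functions $g_j$ have a common zero by finding a nonzero coefficient in the univariate form of $\prod_j(1+g_j)$. Here both $L$ and the quadratic functions $q$ are unknown, so the exponent cannot be fixed in advance. We first bring the $g_j$ into a normal form on a subspace of bounded codimension. This step, and the use of ultraproducts for it, is modelled on the regularization of polynomials in~\cite{GT,TZ}.

Section~\ref{sec:setting} sets up the notation. Section~\ref{sec:poles} shows that traces in which negative exponents survive never prevent a common zero. Section~\ref{sec:nopoles} treats the remaining traces, and Section~\ref{sec:gold} proves Theorem~\ref{thm:main}.

\section{Exponents and Linear Forms in Large Dimension}\label{sec:setting}
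We will assume that Theorem~\ref{thm:main} fails for a fixed $k$ and an infinite set of integers $n$, each with its own $t$. We fix a non-principal ultrafilter on this set. All field elements, exponents, functions and subspaces below are sequences indexed by $n$. An assertion about them, including boundedness, is meant to hold for all $n$ in some member of the ultrafilter, and $o(\cdot)$ refers to the limit along the ultrafilter. A finite list has length independent of $n$.

The elements of $\F_{2^n}$ thus form a perfect field $K$, the ultraproduct. We call an $\F_2$-subspace of $\F_{2^n}$ \emph{large} if its codimension is bounded.

\paragraph{Exponents.}
Let $\Delta$ be the multiplicative group of the powers $2^i$ modulo $2^n-1$, where $i$ may depend on $n$. It acts on $K$ by $c\mapsto c^\delta$ and on functions by $f^\delta(x)=f(x)^\delta$. The elements $2$ and $\sigma$ have infinite order, and each has fixed field $\F_2$. Replacing $F$ by $F^{1/\sigma}$ if necessary, we assume that
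\begin{equation}\label{eq:sign}
\sigma^a2^b\neq1\qquad\text{for all integers }a,b\geq0\text{ that are not both zero.}
\end{equation}
Indeed, if this failed for both $\sigma$ and $1/\sigma$, then $2$ would have finite order. Let $\Gamma$ be the ring of finite integer combinations of elements of $\Delta$.

\begin{lemma}\label{lem:free}
Representatives of the cosets of $\langle2\rangle$ in $\Delta$ form a basis of $\Gamma$ over $\Z[1/2]$.
\end{lemma}
\begin{proof}
Consider $\sum_{j=1}^sc_j2^{i_j}$, where the $c_j$ are fixed nonzero integers and the cyclic distances between the $i_j$ tend to infinity. After a cyclic shift, $0=i_1<\dots<i_s$ and $n-i_s\to\infty$. As an integer, the sum is dominated by its last term. Hence it is nonzero and less than $2^n-1$ in absolute value.
\end{proof}

Let $\Gamma^+$ be the set of exponents whose coordinates are all non-negative. Each $e\in\Gamma^+$ is uniquely a sum of distinct elements of $\Delta$. We call these its \emph{digits} and their number its \emph{weight}. All other ways of writing $e$ as a sum of elements of $\Delta$ arise by repeatedly splitting a summand into two halves. They have more summands, and there are only finitely many with a given number of summands.

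We call the elements of $\Gamma\setminus\Gamma^+$ \emph{polar}. The stabilizer in $\Delta$ of a nonzero $e\in\Gamma$ is finite, because it acts freely on the cosets at which $e$ has a nonzero coordinate.

\paragraph{Linear forms.}
Let $\cE$ be the $K$-space of $\F_2$-linear maps $\F_{2^n}\to\F_{2^n}$, which we call \emph{linear forms}. Let $\cE_0$ be the subspace of forms of bounded rank, and put $V=\cE/\cE_0$. We use the same letter for a form and for its class. Two forms have the same class if and only if they agree on a large subspace.

The rank of $u$ equals the dimension over $\F_{2^n}$ of the span of its $n$ conjugates $u^\delta$. If $u$ has exactly $s\geq1$ monomials, its rank is therefore at least $n/s$. So the $x^\delta$, $\delta\in\Delta$, are linearly independent in $V$. We write $V_0$ for their span, which consists of finite linear combinations. By \emph{almost all} tuples $(\delta_1,\dots,\delta_s)$ we mean all but $o(n^s)$ of them.

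\begin{lemma}\label{lem:generic}
Let $Y,Z\subset\cE$ be finite-dimensional with $Y\cap\cE_0=0$, and let $s\geq1$. Then the sum $Z+Y^{\delta_1}+\dots+Y^{\delta_s}$ is direct for almost all $(\delta_1,\dots,\delta_s)$.
\end{lemma}
\begin{proof}
We may choose the worst $Z$ for each $n$, so the statement is automatically uniform over all $Z$ of a given dimension. It therefore suffices to treat $s=1$. We use induction on $\dim Y$.

Let $Y=Ku$, let $u$ have rank $\rho$, and let $b$ be the number of $\delta$ with $u^\delta\in Z$. Choose $\rho$ values of $\delta$ that give independent conjugates. Each of the $n$ translates of this set contains at most $\dim Z$ of the $b$ bad values. Hence $b\rho\leq n\dim Z$, and $b=o(n)$.

Now let $Y=Y'\oplus Ku$, and suppose that the claim fails. By induction, there are $v_\delta\in Y'$ with $(u+v_\delta)^\delta\in Z$ for a positive proportion of all $\delta$. For two such values, we have $(v_\delta+v_{\delta'})^\delta\in Z+Z^{\delta/\delta'}$. Applying the induction hypothesis for each value of $\delta/\delta'$, we get $v_\delta=v_{\delta'}$ for all but $o(n^2)$ of these pairs. So a single $v\in Y'$ satisfies $(u+v)^\delta\in Z$ for a positive proportion of all $\delta$. This contradicts the one-dimensional case.
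\end{proof}

The skew polynomial ring $K[\sigma]$, with $\sigma c=c^\sigma\sigma$, acts on $V$ by composition on the left. A nonzero element of degree $d$ defines a map on $\F_{2^n}$ whose kernel has dimension at most $d$. This map is invertible up to bounded rank, so it acts bijectively on $V$. Hence $V$ is a vector space over the skew field of fractions $\D$ of $K[\sigma]$, see~\cite{Ore}. Elements of $\D$ can be written as left fractions, as right fractions, and as Laurent series $\sum_{j\geq j_0}c_j\sigma^j$.

For $\gamma$ in distinct cosets of $\langle\sigma\rangle$, the $x^\gamma$ are independent over $\D$. We fix a $\D$-linear projection $V\to\D x$ that kills $x^\gamma$ for all $\gamma\notin\langle\sigma\rangle$. If $u$ projects to $(\sum c_j\sigma^j)x$, we put
\[\lambda(u)=c_0.\]
The map $\lambda\colon V\to K$ is $K$-linear, with $\lambda(x)=1$ and $\lambda(x^\delta)=0$ for $\delta\neq1$.

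\paragraph{Laurent polynomials.}
Let $\cS$ be the symmetric algebra of $V$ over $K$, modulo the relations that identify each product $u\cdot u$ with the conjugate $u^2\in V$. The squarefree monomials in any basis of $V$ form a basis of $\cS$. This is the abelian case of the basis theorem for restricted enveloping algebras~\cite[Section V.7]{Jacobson}.

Let $\cA$ be obtained from $\cS$ by inverting all $x^\delta$. If we complete the $x^\delta$ to a basis of $V$ by elements $u_i$, then $\cA$ has the basis
\[x^eu_{i_1}\cdots u_{i_d}\qquad(e\in\Gamma,\ d\geq0,\ i_1<\dots<i_d).\]
The \emph{level} of an element is the largest $d$ that occurs in it. It does not depend on the choice of the $u_i$, and it is preserved by $\Delta$. The elements of level 0 form the ring $K[\Gamma]$ of finite sums $\sum c_ex^e$.

After lifting its linear forms to $\cE$, an element of $\cA$ defines a function on $\F_{2^n}\setminus\{0\}$. Each identity in $\cA$ holds at the nonzero points of some large subspace. Finally, we put
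\[\cR=\cS+\sum_{\delta\in\Delta}\{h+h^\delta: h\in\cA\}.\]
For $h\in\cR$, the function $\tr(h)$ agrees at the nonzero points of a large subspace with a Boolean function of bounded degree. We think of it as a trace without poles.

\section{The Case of Traces with Poles}\label{sec:poles}
Let $\Lambda=\F_{2^n}[X_\delta]/(X_\delta^2)$, with one variable for each of the $n$ powers of 2. We only use elements of bounded degree. Since the characteristic is 2, $\Lambda$ is the exterior algebra of $\Lambda^1$, which we identify with $\cE$ by $X_\delta=x^\delta$. The group $\Delta$ acts on $\Lambda$, and every homogeneous element of positive degree has square zero.

For $\mu\in\Gamma^+$, let $X^\mu$ be the product of the variables indexed by the digits of $\mu$. If $P=\sum c_\mu x^\mu$ is regarded as a function of degree at most $d$, we let $[P]\in\Lambda^d$ be the sum of the $c_\mu X^\mu$ with $\mu$ of weight $d$. Then $[PP']=[P][P']$, the degree bounds being added.

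\begin{definition}
A \emph{trace of order $d$} is a Boolean function on $\F_{2^n}\setminus\{0\}$ together with a presentation
\[g=p+\sum_eP_e\,x^e.\]
Here $p$ is a Boolean function of bounded degree, $e$ runs over finitely many $\Delta$-orbits of polar exponents, and the $P_e$ are functions of degree at most $d$ with $P_{\delta e}=P_e^\delta$. The $[P_e]\in\Lambda^d$ are the \emph{leading coefficients} of $g$.
\end{definition}

Presentations are added termwise. If $e$ is polar and $R$ has degree at most $d$, then $\tr(Rx^e)$ is a trace of order $d$, with $P_e=\sum_{\delta:\,\delta e=e}R^\delta$. The next definition singles out the leading coefficients that we cannot exploit.

\begin{definition}
Let $Y\subset\cE$ be finite-dimensional. A family $(P_\delta)_{\delta\in\Delta}$ in $\Lambda^d$ is \emph{$Y$-null} if, for some fixed $s$, the product $P_{\delta_1}\cdots P_{\delta_s}$ lies in the ideal generated by $Y^{\delta_1},\dots,Y^{\delta_s}$ for almost all tuples. An element $P\in\Lambda^d$ is $Y$-null if the family $(P^\delta)$ is. We say \emph{null} if $Y$ can be taken to be spanned by finitely many variables $X_\delta$.
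\end{definition}

\begin{lemma}\label{lem:null}
\begin{enumerate}[(a)]
\item A $K$-linear combination of a $Y$-null family and a $Y'$-null family is $(Y+Y')$-null. If $P$ is $Y$-null, then $cP^\gamma$ is $Y^\gamma$-null for all $c\in K$ and $\gamma\in\Delta$.
\item If a homogeneous polynomial in finitely many linear forms is $Y$-null, then it is zero in the exterior algebra of $\cE/(Y+\cE_0)$.
\item If $u\in\cE\setminus(Y+\cE_0)$ and $uP$ is $Y$-null, then $P$ is $(Y+Ku)$-null.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $s$ and $s'$ belong to the two families, and expand a product of $s+s'$ factors. Each term has at least $s$ factors from the first family or at least $s'$ from the second. The second assertion of (a) is immediate.

For (b) and (c), choose a finite-dimensional space $Y_1\oplus Z$ that contains $Y$ and the linear forms involved, with $Y_1\cap\cE_0=0$ and $Z\subset\cE_0$. We may take $Z$ stable under $\Delta$, since the conjugates of a form of bounded rank span a space of bounded dimension. Let $Y_2$ be the projection of $Y$ to $Y_1$. By Lemma~\ref{lem:generic}, for almost all tuples the space $\cE/(Z+\sum_bY^{\delta_b})$ contains the direct sum of the spaces $(Y_1/Y_2)^{\delta_b}$. A product of nonzero elements of their exterior algebras, one from each, is nonzero. This proves (b).

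It also follows that the $u^{\delta_b}$ are independent modulo $\sum_bY^{\delta_b}$. In an exterior algebra, the annihilator of a product of independent vectors is the ideal they generate. This proves (c).
\end{proof}

We now compute certain coefficients of a product of traces. Let $\chi$ be a nonzero Boolean function of bounded degree $d_0$. For $1\leq j\leq m$, let $g_j=p_j+\sum_eP_{j,e}x^e$ be a trace of order $d_j$. Let $E$ be a finite set of representatives of the polar orbits that occur.

\begin{lemma}\label{lem:coeff}
There is a finite set $\Theta=\Theta^{-1}\subset\Delta$ with the following property. Let $e_1,\dots,e_m\in E$, and let $\delta_1,\dots,\delta_m\in\Delta$ satisfy $\delta_b/\delta_{b'}\notin\Theta$ for $b\neq b'$. Let $\mu\in\Gamma^+$ have weight $D=d_0+\dots+d_m$ and no digit in $\bigcup_b\delta_b\Theta$. Then the coefficient of $x^{\mu+\sum_b\delta_be_b}$ in $\chi\prod_j(1+g_j)$ equals the coefficient of $X^\mu$ in
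\[[\chi]\cdot\det\big([P_{j,e_b}]^{\delta_b}\big)_{1\leq j,b\leq m}.\]
\end{lemma}
\begin{proof}
Let $\Delta_0\ni2$ be a finitely generated subgroup of $\Delta$ whose integer span contains $E$. Let $\Theta_R$ consist of the products of at most $R$ generators and their inverses. If no $\Theta_R$ works, we take for each $n$ a counterexample with $R\leq n$ as large as possible. This gives a counterexample with $\Delta_0$ in place of $\Theta$. So it suffices to prove the statement for $\Theta=\Delta_0$.

By Lemma~\ref{lem:free}, $\Gamma$ is the direct sum of the integer spans of the cosets of $\Delta_0$. Expand $\chi\prod_j(1+g_j)$ into monomials. The exponent of each term is the sum of at most $m$ exponents from $\Delta E$ and of an element $\nu\in\Gamma^+$. Each exponent from $\Delta E$ lies in a single summand of $\Gamma$.

Suppose that the exponent of a term equals $\mu+\sum_b\delta_be_b$. Its components at the $m$ distinct cosets $\delta_b\Delta_0$ are polar. Hence the term uses exactly $m$ exponents from $\Delta E$, one at each of these cosets. Consequently, $\nu$ is a sum of at most $D$ digits, coming from $\chi$ and from the $P_{j,e}$. The components at the other cosets add up to $\mu$, so these summands are exactly the $D$ digits of $\mu$. The exponents from $\Delta E$ are then the $\delta_be_b$, in some order. Summing over the possible orders gives a permanent, which equals the determinant.
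\end{proof}

\begin{proposition}\label{prop:zero}
Suppose that every sum of one or more distinct $g_j$ of the same order has a leading coefficient that is not null. Then there is an $x\neq0$ with $\chi(x)=1$ and $g_1(x)=\dots=g_m(x)=0$.
\end{proposition}
\begin{proof}
Let $d_1\leq\dots\leq d_m$. We choose the pairs $(e_b,\delta_b)$ of Lemma~\ref{lem:coeff} one after the other. At stage $i$ we require that $[\chi]\det([P_{j,e_b}]^{\delta_b})_{j,b\leq i}$ contain a monomial with no index in $\bigcup_{b\leq i}\delta_b\Theta$. This holds for $i=0$. For $i=m$, it shows that $\chi\prod_j(1+g_j)$ is not the zero function on $\F_{2^n}\setminus\{0\}$.

Suppose that stage $i-1$ has been reached, with the monomial $X^\mu$, and that stage $i$ cannot be reached. Put $W=\bigcup_{b<i}\delta_b\Theta$, and expand the determinant along its last column. For all $e\in E$ and all but finitely many $\delta$, the set $\delta\Theta$ contains no digit of $\mu$, and
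\begin{equation}\label{eq:laplace}
\sum_{j\leq i}\Omega_j\,[P_{j,e}]^\delta\in(X_\gamma:\gamma\in W\cup\delta\Theta).
\end{equation}
Here $\Omega_j$ is independent of $(e,\delta)$ and homogeneous of degree $\deg X^\mu+d_i-d_j$. Let $c_j\in K$ be the coefficient of $X^\mu$ in $\Omega_j$, so that $c_i\neq0$.

Regard all elements of $\Lambda$ as polynomials in the variables of $X^\mu$, with coefficients involving the other variables. Let $J$ be the ideal generated by the variables of $X^\mu$, by the $X_\gamma$ with $\gamma\in W$, and by those coefficients of the $\Omega_j$ that have positive degree. Taking the coefficient of $X^\mu$ in~\eqref{eq:laplace}, we obtain
\[\sum_{j\leq i,\ d_j=d_i}c_j\,[P_{j,e}]^\delta\in J+(X_\gamma:\gamma\in\delta\Theta).\]
The ideal $J$ has finitely many generators, each of square zero, so a fixed power of $J$ vanishes. Hence, for each $e\in E$, the left-hand side is a null family.

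By Lemma~\ref{lem:null}(a), the vectors $(c_j)$ for which all these families are null form a $K$-space. It is stable under $(c_j)\mapsto(c_j^2)$, as one sees by applying $2\in\Delta$ and replacing $\delta$ by $\delta/2$. Its reduced echelon basis therefore has entries in $\F_2$. A basis vector gives a sum of some $g_j$ of order $d_i$ whose leading coefficients are all null, a contradiction.
\end{proof}

Traces of elements of $\cA$ can always be presented so that the hypothesis of Proposition~\ref{prop:zero} holds.

\begin{lemma}\label{lem:normal}
Let $\cH\subset\cA$ be a finite $\F_2$-space. There are a basis $h_1,\dots,h_m$ of a complement of $\cH\cap\cR$ in $\cH$, and traces $g_1,\dots,g_m$, such that:
\begin{enumerate}[(a)]
\item $g_j=\tr(h_j)$ at the nonzero points of a large subspace;
\item every leading coefficient of $g_j$ is a polynomial in finitely many linear forms;
\item the $g_j$ satisfy the hypothesis of Proposition~\ref{prop:zero}.
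\end{enumerate}
\end{lemma}
\begin{proof}
For $h\notin\cR$, let $d(h)$ be the least level of an element of $h+\cR$. This defines a filtration of $\cH/(\cH\cap\cR)$ by subspaces. Choose a basis adapted to it and put $d_j=d(h_j)$. Modulo $\cR$, we may drop terms whose exponent lies in $\Gamma^+$, and we may replace any term by a conjugate. Hence
\[h_j\equiv\sum_{e\in E}R_{j,e}\,x^e\pmod{\cR},\]
where $E$ is a finite set of polar exponents in distinct orbits and $R_{j,e}$ is a polynomial of degree at most $d_j$ in elements of $V$. Taking traces gives a trace $g_j$ of order $d_j$ that satisfies (a) and (b).

Let $h\equiv\sum R_ex^e$ be a non-empty sum of some $h_j$ with $d_j=d$. Then $d(h)=d$. Put $P_e=\sum_{\delta e=e}R_e^\delta$, and choose $\theta_e\in K$ with $\sum_{\delta e=e}\theta_e^\delta=1$. We have
\[R_ex^e=\sum_{\delta e=e}\theta_e^\delta R_ex^e\equiv\theta_eP_ex^e\pmod{\cR}.\]
So some $P_e$ is nonzero of level $d$. This means that its part of degree $d$ is nonzero in the exterior algebra of $V/V_0$. By Lemma~\ref{lem:null}(b), $[P_e]$ is not null.
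\end{proof}

\section{The Case of Traces without Poles}\label{sec:nopoles}
The elements of $\cH\cap\cR$ will be absorbed into the function $\chi$.

\begin{definition}
A finite $\F_2$-space $\cH\subset\cA$ is \emph{consistent} if, for every large subspace $U$, there is a nonzero Boolean function $\chi$ of bounded degree, with support in $U$, such that $\tr(h)$ vanishes at the nonzero points of this support for all $h\in\cH\cap\cR$.
\end{definition}

The obstacle to consistency is a nonzero constant term, and such terms do occur in our problem. For $\sigma=2$, $L(x)=x^{1/2}$ and $q=x^5+x^{5/2}$, the product $wq$ of Proposition~\ref{prop:trace} equals $1+x^{5/2}$. We will show that a nonzero constant term is always accompanied by a nonlinear term, as it is here.

We use expansions at $x=0$. Let $\cC$ be the quotient of $\cS$ by the ideal generated by $V_0$, and let $\bar u\in\cC$ be the image of $u\in V$. The squarefree monomials in the $\bar u_i$ form a basis of $\cC$, so elements of $\cC$ also have a level. Setting all $\bar u=0$ gives a homomorphism $\cC\to K$, the \emph{scalar part}.

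Formal sums $\sum c_ex^e$, with $c_e\in\cC$ and with exponents in $\Gamma^+$ of bounded weight, form a ring. The map
\[u\longmapsto\bar u+\sum_{\delta\in\Delta}\lambda(u^{1/\delta})^\delta\,x^\delta\]
from $V$ to this ring is $K$-linear, commutes with $\Delta$, and fixes each $x^\delta$. It sends $u=(\sum c_j\sigma^j)x\in\D x$ to $\bar u+\sum c_jx^{\sigma^j}$. After inverting the $x^\delta$, it extends to a ring homomorphism $h\mapsto\sum_ec_e(h)x^e$ on $\cA$, which we call the \emph{expansion}. It satisfies $c_{\delta e}(h^\delta)=c_e(h)^\delta$. From the basis of $\cA$ we read off the following property.
\begin{itemize}
\item[$(*)$] If $h\neq0$ has level $d$, then all $c_e(h)$ have level at most $d$. At least one, and only finitely many, of them are nonzero of level $d$.
\end{itemize}
Let $\ct(h)$ be the scalar part of $c_0(h)$. Whenever the sum is finite, put
\[\Res_e(h)=\sum_{\delta\in\Delta}c_{\delta e}(h)^{1/\delta}.\]
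For $h\in K[\Gamma]$ and $e\neq0$, this is the coefficient of $x^e$ in $\tr(h)$.

\begin{lemma}\label{lem:res}
\begin{enumerate}[(a)]
\item If $e$ is polar, then $\Res_e$ is defined on all of $\cA$ and vanishes on $\cR$.
\item If $\tr(\ct(h))=0$ for all $h\in\cH\cap\cR$, then $\cH$ is consistent.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $e_0$ with $x^{e_0}h\in\cS$. If $c_{\delta e}(h)\neq0$, then $\delta e+e_0$ lies in $\Gamma^+$ and has bounded weight. A negative coordinate of $\delta e$ must then meet a nonzero coordinate of $e_0$, which leaves finitely many cosets of $\langle2\rangle$ for $\delta$. For positive $c,c'\in\Z[1/2]$, the number $c-2^jc'$ is negative for large $j$, and its weight tends to infinity as $j\to-\infty$. So the sum is finite. It vanishes for $h\in\cS$, and it is unchanged when $h$ is replaced by $h^\gamma$.

(b) Write $h=P+\sum_\delta(h_\delta+h_\delta^\delta)$ with $P\in\cS$. Then $\tr(h)=\tr(P)$ at the nonzero points of a large subspace, and $\tr(P(0))=\tr(\ct(h))=0$. Let $\chi$ be the product of these functions $1+\tr(P)$ and of the indicator of a suitable large subspace of $U$. Then $\chi(0)=1$.
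\end{proof}

Call $M\in\cE$ \emph{alternating} if $\tr(xM(x))=0$ for all $x$. Such an $M$ is self-adjoint for the form $\tr(xy)$. Taking adjoints preserves $\cE_0$ and sends $cx^\delta$ to $(cx)^{1/\delta}$. Call $q\in\cS$ \emph{admissible} if it is a polynomial of degree at most 2 in elements of $\D x$ and
\begin{equation}\label{eq:q}
q+q^{1/\sigma}=x(M+\eta)
\end{equation}
for some $\eta\in K$ and some alternating $M$ whose class lies in $\D x$. The admissible elements form an $\F_2$-space containing 1.

\begin{lemma}\label{lem:adm}
For every such pair $(M,\eta)$, Equation~\eqref{eq:q} has an admissible solution.
\end{lemma}
\begin{proof}
Since $1+\sigma^{-1}$ is invertible in $\D$, all $v$ and $v^2$ with $v\in\D x$ are of the form $q+q^{1/\sigma}$ with $q$ of the required shape. Write $x=A_1u$ and $M=A_2u$ with $u\in\D x$ and $A_1,A_2\in K[\sigma]$. Modulo elements $q+q^{1/\sigma}$, the product $x(M+\eta)$ then reduces to a finite sum $\sum_{d\geq1}c_d\,u\,u^{\sigma^d}$.

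The trace of $x(M+\eta)$ vanishes on a large subspace, and $u$ maps large subspaces to large subspaces. So the quadratic form $z\mapsto\tr(\sum c_dz^{1+\sigma^d})$ vanishes on a large subspace. If some $c_d$ were nonzero, its radical, the kernel of $\sum(c_d\sigma^d+\sigma^{-d}c_d)$, would have bounded dimension. This is impossible.
\end{proof}

For the rest of this section, we fix $L\in V$ with $\lambda(L)=0$ and put $w=Lx^{-1-\sigma}$.

\begin{lemma}\label{lem:const}
Suppose that $wq_0\in\cR$ and $\ct(wq_0)\neq0$ for some admissible $q_0$. Let $q$ be any admissible element with $wq\in\cR$. Then $wq\in K[\Gamma]$. If moreover $\ct(wq)\neq0$, then $\Res_e(wq)\neq0$ for some $e\in\Gamma^+$ of weight at least 2.
\end{lemma}
\begin{proof}
Let $q$ satisfy~\eqref{eq:q}. Denote by $\ell_a$ and $m_a$ the coefficients of $x^{\sigma^a}$ in the expansions of $L$ and $M$. They vanish for all sufficiently negative $a$, and $\ell_0=0$. The expansion of $q$ is
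\begin{equation}\label{eq:exp}
Q+\sum_{j\geq1}\Big(x\big(\bar M+\eta+\sum_bm_bx^{\sigma^b}\big)\Big)^{\sigma^j},\qquad\text{where } Q=Q^\sigma\in\cC.
\end{equation}
Indeed, the sum over $j$ solves~\eqref{eq:q}, so its difference from the expansion of $q$ is invariant under $\sigma$. The nonzero exponents in this difference are sums of at most two powers $\sigma^j$ with $j$ bounded below. No $\langle\sigma\rangle$-orbit consists of such exponents, so the difference is constant.

\paragraph{Step 1: The constant term.}
A contribution to $\ct(wq)$ comes from a solution of $\delta+\sigma^j=1+\sigma$ or of $\delta+\sigma^j+\sigma^{j+b}=1+\sigma$, where $j\geq1$ and $x^\delta$ occurs in the expansion of $L$. The first equation forces $\delta=1$, and $\ell_0=0$. In the second, the three summands are $\frac12,\frac12,\sigma$ or $1,\frac\sigma2,\frac\sigma2$. By~\eqref{eq:sign}, $\sigma^j$ is none of $\frac12$, $1$ and $\frac\sigma2$. So $j=1$ and $\delta=\sigma^{1+b}=\frac12$. Using~\eqref{eq:sign} again, we see that $\ct(wq)\neq0$ implies
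\[\sigma^r=2\quad\text{for some }r\geq1,\qquad\ell_{-r}\neq0,\qquad m_{-r-1}\neq0.\]
By the hypothesis on $q_0$, the first two of these statements hold. Let $-\alpha$ be the least index with $\ell_{-\alpha}\neq0$, so that $\alpha\geq r$.

By Lemma~\ref{lem:free}, we may identify $\Z[\sigma^{\pm1}]\subset\Gamma$ with a subring of the real numbers, putting $\sigma=2^{1/r}$. Negative numbers are polar. Let $v$ be the 2-adic valuation with $v(\sigma)=1$. For $e\neq0$ in this ring, call $e^*=\sigma^{-v(e)}e$ the \emph{normalized exponent}. Two such elements lie in the same $\Delta$-orbit if and only if their normalized exponents agree, and their stabilizers are trivial. If $v(e)\geq-i$, then $|e^*|\leq\sigma^i|e|$.

By a \emph{term} we mean the product of $x^{-1-\sigma}$ with one term of the expansion of $L$ and one of the expansion of $q$. Terms that use an $x^\delta$ with $\delta\notin\langle\sigma\rangle$ can be ignored. Their exponents are conjugate to elements of $\Z[\sigma^{\pm1}]$ only if they lie in $\Delta$, and we never use the orbit $\Delta$. By Lemma~\ref{lem:res}(a), the suitably conjugated coefficients of the terms with a given negative normalized exponent add up to zero.

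\paragraph{Step 2: $\bar M=0$.}
The coefficients that can have level 2 or more are $\ell_aQ$, $\bar LQ$ and $\bar L\bar M^{\sigma^j}$. Their exponents are $\sigma^a-1-\sigma$, $-1-\sigma$ and $\sigma^j-1-\sigma$, respectively. The normalization of $\sigma^a-1-\sigma$ is $1-(1+\sigma)\sigma^{-a}$ for $a<0$, and it is at least $-1$ for $a\geq0$. So only $\ell_{-\alpha}Q$ has the normalized exponent
\[\varepsilon_1=1-(1+\sigma)\sigma^\alpha<-1-\sigma,\]
and $Q$ has level at most 1. By $(*)$, so has $q$. If $\bar M\neq0$, then~\eqref{eq:exp} has infinitely many coefficients of level 1, contrary to $(*)$.

Thus $M=\sum m_bx^{\sigma^b}$ is a finite sum, and $m_b=m_{-b}^{\sigma^b}$ because $M$ is self-adjoint. The sum in~\eqref{eq:exp} telescopes, and the expansion of $q$ becomes
\begin{equation}\label{eq:exp2}
Q+\sum_{j\geq1}\kappa_jx^{\sigma^j}+\sum_{i\geq0,\ j\geq1}\mu_{ij}x^{\sigma^{-i}+\sigma^j},\qquad\mu_{ij}=m_{-i-j}^{\sigma^j}.
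\end{equation}
Here $\kappa_j=\eta^{\sigma^j}$ for $j\leq r$ and $\kappa_j=(\eta^{\sigma^r}+m_0)^{\sigma^{j-r}}$ for $j>r$.

\paragraph{Step 3: $q\in K[\Gamma]$.}
The coefficients that can lie outside $K$ are now $\ell_aQ$, $\bar LQ$, $\bar L\kappa_j$ and $\bar L\mu_{ij}$. The exponents of the first three kinds were considered in Step 2. The exponent of $\bar L\mu_{ij}$ is non-negative for $i=0$, and for $i\geq1$ its normalization is
\begin{equation}\label{eq:Lmu}
1-\sigma^i(1+\sigma-\sigma^j).
\end{equation}
If this were $\varepsilon_1$, comparing valuations would give $i=\alpha$, and then $\sigma^j=0$. So $\ell_{-\alpha}Q$ is again alone, and $Q\in K$. Since $Q^\sigma=Q$, we get $Q\in\F_2$. By $(*)$, $q$ lies in $K[\Gamma]$ and~\eqref{eq:exp2} is a finite sum. In particular, $\kappa_j=0$ for $j>r$.

\paragraph{Step 4: The least normalized exponent.}
From now on, assume that $\ct(wq)\neq0$. Let $I$ be the largest integer with $m_{-I-1}\neq0$, so that $I\geq r$. Then $\mu_{ij}\neq0$ for $i+j=I+1$, and $\mu_{ij}=0$ for $i+j>I+1$. Taking scalar parts leaves three kinds of terms:
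\begin{enumerate}[(i)]
\item $\ell_aQ$, with exponent $\sigma^a-1-\sigma$. If $Q=1$, their least normalized exponent is $\varepsilon_1$, and it is attained once.
\item $\ell_a\kappa_j$ for $1\leq j\leq r$, with exponent $\sigma^a+\sigma^j-1-\sigma$. If $\eta\neq0$, their least normalized exponent is $\varepsilon_2=1-\sigma^\alpha$, attained only for $(a,j)=(-\alpha,1)$.
\item $\ell_a\mu_{ij}$, with exponent $\sigma^a+\sigma^{-i}+\sigma^j-1-\sigma\geq\sigma^{-\alpha}+\sigma^{-I}-1$. Their normalized exponents exceed $1-\sigma^{\max(\alpha,I)}$. If $I=\alpha+1$, the least one is $\varepsilon_3=1+\sigma-\sigma^{\alpha+1}<0$, attained only for $(a,i,j)=(-\alpha,I,1)$.
\end{enumerate}
No negative normalized exponent can be attained by exactly one nonzero term. Therefore
\begin{equation}\label{eq:impl}
I\leq\alpha+1\ \Longrightarrow\ Q=0,\qquad\qquad I\leq\alpha\ \Longrightarrow\ \eta=0.
\end{equation}

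\paragraph{Step 5: $\bar L=0$.}
By~\eqref{eq:Lmu}, the term $\bar L\mu_{I1}$ has normalized exponent $1-\sigma^I\leq-1$, and no other term $\bar L\mu_{ij}$ with $i+j\leq I+1$ has. The term $\bar LQ$ has this normalized exponent only if $\sigma^I=2+\sigma$. Comparing weights then gives $\sigma=2$ and $I=2$, so $Q=0$ by~\eqref{eq:impl}. A term $\bar L\kappa_j$ has it only if $I=r$, and then $\eta=0$ by~\eqref{eq:impl}. Hence $\bar L\mu_{I1}\in K$, that is, $\bar L=0$.

Applying this to $q_0$, we obtain $L\in V_0$. Together with Step 3, this proves the first assertion of the lemma.

\paragraph{Step 6: The greatest normalized exponent.}
Let $\beta$ be the largest index with $\ell_\beta\neq0$, and put
\[\rho_1=1+\sigma^{\alpha+1}(\sigma^I-1)\geq1+\sigma^{I+1},\qquad\rho_2=1+\sigma^I(\sigma^\beta-1).\]
The exponent $e$ of a term of kind (iii) satisfies $v(e)\geq\min(a,-i)$ and
\[\sigma^{-a}e=1+\sigma^{-a}(\sigma^{-i}+\sigma^j-1-\sigma),\qquad\sigma^ie=1+\sigma^{i+j}+\sigma^i(\sigma^a-1-\sigma).\]
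We use the first formula if $a\leq-i$ and the second otherwise. Note that $\sigma^a\neq1+\sigma$. For $\sigma^a<1+\sigma$, we get $e^*\leq\rho_1$, with equality exactly for $(a,i,j)=(-\alpha,0,I+1)$. For $\sigma^a>1+\sigma$, we get $e^*\leq\rho_2$, with equality exactly for $(a,i,j)=(\beta,I,1)$.

Terms of kinds (i) and (ii) have $e^*<\max(1,\sigma^a)$, because $\sigma^j\leq2<1+\sigma$ for $j\leq r$. This is less than $\rho_1$ in the first range of $a$, and less than $\rho_2$ in the second. So the greatest normalized exponent exceeds 1 and is attained once, unless $\sigma^\beta>1+\sigma$ and $\rho_1=\rho_2$.

In that exceptional case, the valuations of $\rho_1-1$ and $\rho_2-1$ give $I=\alpha+1$, and then $\beta=I$. By Step 4, we must have $Q=0$ and $\varepsilon_2=\varepsilon_3$, that is, $\sigma^{\alpha+1}=\sigma^\alpha+\sigma$. Hence $\alpha=1$, $\sigma=2$ and $I=\beta=2$. Every exponent is then the sum of an element of $\{-\frac52,-1,1\}$ and an element of $\{2,3,\frac52,5,\frac94,\frac92,9\}$. Only $1+\frac92$ has normalization 11, and its coefficient $\ell_2\mu_{12}$ is nonzero.

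In all cases, $\Res_e(wq)\neq0$ for some $e$ with $e^*>1$. By Lemma~\ref{lem:res}(a), $e$ is not polar. Since $e\notin\Delta\cup\{0\}$, its weight is at least 2.
\end{proof}

\begin{proposition}\label{prop:consistent}
Every finite $\F_2$-space $\cH$ of elements $wq$ with $q$ admissible is consistent.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:res}(b), we may assume that Lemma~\ref{lem:const} applies. For $h\in\cH\cap\cR\subset K[\Gamma]$, let $p_h$ be the trace of the part of $h$ with exponents in $\Gamma^+$. It depends linearly on $h$, and by Lemma~\ref{lem:res}(a) it equals $\tr(h)$ at every $x\neq0$. If $p_h$ is affine, then $\ct(h)=0$ by Lemma~\ref{lem:const}, so $p_h$ is linear.

Suppose that $p_h$ has degree $d\geq2$. Its derivative in the directions $y_1,\dots,y_d$ is $\tr(y_1\Phi)$, where $\Phi$ is a nonzero finite sum of monomials $c\,y_2^{\delta_2}\cdots y_d^{\delta_d}$. A nonzero linear form with finitely many monomials has unbounded rank. By induction on the number of variables, $\Phi$ therefore vanishes with probability $o(1)$. For every linear Boolean function $\ell$, applying the Cauchy--Schwarz inequality $d$ times gives
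\[\Big|2^{-n}\sum_x(-1)^{p_h(x)+\ell(x)}\Big|^{2^d}\leq\Pr[\Phi=0]=o(1).\]

Let $U$ be large, and let $\chi$ be the indicator of the set of common zeros of the $p_h$ in $U$. It has bounded degree. Its mean is the average of $2^{-n}\sum_x(-1)^{p_h(x)+\ell(x)}$ over the finitely many pairs $(h,\ell)$ with $\ell$ vanishing on $U$. The pair $(0,0)$ contributes 1, and every other pair contributes 0, 1 or $o(1)$. So $\chi\neq0$.
\end{proof}

\section{The Case of Gold Functions}\label{sec:gold}
It remains to deal with alternating forms outside $\D x$. For these we need two more lemmas.

\begin{lemma}\label{lem:far}
Let $M\in\cE$ have its class outside $\D x$, and let $q$ be a quadratic function with $q+q^{1/\sigma}=xM(x)$. Then $[q]$ is not $Y$-null for any finite-dimensional $Y\subset\cE$.
\end{lemma}
\begin{proof}
Otherwise, for every $s\geq1$, the element
\[[q]+[q]^{\sigma^s}=\sum_{j=1}^sx^{\sigma^j}M^{\sigma^j}\]
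is $(Y+Y^{\sigma^s})$-null. By Lemma~\ref{lem:null}(b), the right-hand side vanishes in the exterior square of $V$ modulo a subspace of $V$ of dimension at most $2\dim Y$. So its rank is at most $4\dim Y$. But $x$ and $M$ are independent over $\D$, so its rank is $2s$.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $\gamma,\delta,\delta'\in\Delta\setminus\{1\}$ satisfy $\gamma(\delta'-1-\sigma)=\delta-1-\sigma$. Then $\gamma=\delta=\delta'=\sigma/2$ and $\gamma^2=1$.
\end{lemma}
\begin{proof}
The multisets $\{\gamma\delta',1,\sigma\}$ and $\{\delta,\gamma,\gamma\sigma\}$ have the same sum. If they were equal, we would successively obtain $\gamma\sigma=1$, $\delta=\sigma$ and $\delta'=1$. So they are different.

An exponent of weight 1 or 3 is a sum of three elements of $\Delta$ in only one way. Hence the sum has two digits $a$ and $b$, and the multisets are $\{\frac a2,\frac a2,b\}$ and $\{a,\frac b2,\frac b2\}$, respectively. It follows that
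\[\{1,\sigma\}=\{\tfrac a2,b\},\qquad\{\gamma,\gamma\sigma\}=\{a,\tfrac b2\},\qquad\gamma\delta'=\tfrac a2,\qquad\delta=\tfrac b2.\]
Taking products gives $\gamma^2=1$. Now $\gamma$ is one of $2$, $\frac\sigma2$, $2\sigma$ and $\frac12$, and by~\eqref{eq:sign} only $\frac\sigma2$ can have order 2. So $a=2$ and $b=\sigma$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:solution}
Let $L\in\cE$ satisfy $\lambda(L)=0$, let $M_1,\dots,M_s$ be finitely many alternating forms, and let $U$ be a large subspace. Then there are $x,y\in U$ with $x\neq0$ such that
\[B_F(x,y)=L(x)\qquad\text{and}\qquad\tr(M_j(x)y)=0\quad(1\leq j\leq s).\]
\end{proposition}
\begin{proof}
If $L\in V_0$, we shrink $U$ and assume that $L$ is a finite sum of monomials. Let $U$ be defined by finitely many equations $\tr(\eta_iy)=0$. After an $\F_2$-linear change of the equations, $M_1,\dots,M_{s'}$ lie in $\D x$, and no non-empty sum of the other $M_j$ does.

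Put $w=Lx^{-1-\sigma}$. By Lemma~\ref{lem:adm}, choose an admissible $q$ for each pair $(M_j,0)$ with $j\leq s'$ and for each pair $(0,\eta_i)$. Let $\cH$ be spanned by $w$ and the corresponding elements $wq$. For $j>s'$, the values of $xM_j(x)$ have trace zero. Applying a linear right inverse of $z\mapsto z+z^{1/\sigma}$ to them, we obtain a quadratic function $q_j$ with $q_j+q_j^{1/\sigma}=xM_j(x)$. Put $g_j'=\tr(wq_j)$.

By Proposition~\ref{prop:trace}, it suffices to find, in any given large subspace, a nonzero common zero of the $g_j'$ and of all $\tr(h)$ with $h\in\cH$. Take $\chi$ from Proposition~\ref{prop:consistent} and $g_1,\dots,g_m$ from Lemma~\ref{lem:normal}. We aim to apply Proposition~\ref{prop:zero} to the $g_i$ together with the $g_j'$. Its hypothesis only needs to be checked for sums that involve some $g_j'$. For such a sum, let $q$ be the sum of the $q_j$ involved, so that Lemma~\ref{lem:far} applies to $q$. Below, $C$ denotes the contribution of the $g_i$ to a leading coefficient. It is a polynomial in finitely many linear forms.

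\paragraph{Case $L\notin V_0$.}
We regard $g_j'=\tr(Lq_j\,x^{-1-\sigma})$ as a trace of order 3. The exponent $-1-\sigma$ has trivial stabilizer, and the leading coefficient there is $L[q]+C$. Suppose that it is $Y$-null for a span $Y$ of finitely many variables. Then $L\notin Y+\cE_0$. Keeping this property, we enlarge $Y$ so that $Y+KL$ contains the linear forms in $C$. Since $C$ is cubic, it then lies in the ideal generated by $Y$. So $L[q]$ is $Y$-null, and $[q]$ is $(Y+KL)$-null by Lemma~\ref{lem:null}(c). This contradicts Lemma~\ref{lem:far}.

\medskip
In the remaining cases, $w$ is a finite sum of monomials $cx^{\delta-1-\sigma}$ with $\delta\neq1$. Their exponents are nonzero, and by Lemma~\ref{lem:orbit} they lie in distinct orbits. We regard the $g_j'$ as traces of order 2.

\paragraph{Case in which no exponent of $w$ is polar.}
All the $g_j'$ and $\tr(h)$ extend to functions of bounded degree that vanish at 0. The indicator of their common zeros in a large subspace is nonzero and has bounded degree. So it is not the indicator of $\{0\}$, and we are done.

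\paragraph{Case in which a polar exponent of $w$ has trivial stabilizer.}
The leading coefficient at this exponent is $c[q]+C$ with $c\neq0$. If it were null, then $[q]$ would be $Y$-null for some $Y$, contradicting Lemma~\ref{lem:far}.

\medskip
If none of these cases applies, Lemma~\ref{lem:orbit} shows that $\tau=\sigma/2$ has order 2. Then $\sigma\notin\langle2\rangle$, so every exponent $\delta-1-\sigma$ is polar. Hence $L=cx^\tau$ with $c\neq0$.

\paragraph{Case $L=cx^\tau$ with $c^\tau\neq c$.}
The leading coefficient is $c[q]+c^\tau[q]^\tau+C$. Suppose that it is null. Since $[q]+[q]^\sigma$ is a product of two linear forms, Lemma~\ref{lem:null}(a) shows that
\[c[q]+c^\tau[q]^\tau\qquad\text{and}\qquad c^\sigma[q]+c^{\tau\sigma}[q]^\tau\]
are both $Y$-null for some $Y$. As $c^\tau/c\notin\F_2$, the two coefficient vectors are independent. So $[q]$ is $Y$-null, contradicting Lemma~\ref{lem:far}.

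\paragraph{Case $L=cx^\tau$ with $c^\tau=c$.}
Here we use a different parametrization. For $y\neq0$, put $x=y+cy^{-\tau}$. Since $\sigma=2\tau$,
\[B_F(x,y)=(y+cy^{-\tau})y^{2\tau}+(y^{2\tau}+c^2y^{-2})y=cy^\tau+c^2y^{-1}=L(x).\]
Moreover, $\tr(M_j(x)y)=\tr(xM_j(y))=\tr(cM_j(y)y^{-\tau})$. Choose $\theta$ with $\tr(\theta c)=1$. Then $\tr(\theta y^{1+\tau})=0$ implies $x\neq0$. So it suffices to find a nonzero $y\in U$ at which the traces of
\[cM_j(y)y^{-\tau},\qquad c\eta_iy^{-\tau},\qquad\theta y^{1+\tau}\]
vanish for all $j$ and $i$. Let $\cH'\subset\cA$ be the span of these elements, with the variable now called $y$.

Let $h=c(M(y)+\eta)y^{-\tau}+\epsilon\theta y^{1+\tau}$ lie in $\cH'\cap\cR$. Since $\Res_{-\tau}(h)\in c\bar M+K$, we have $M\in V_0$. As $M$ is self-adjoint, its coefficient $c'$ at $y^\tau$ is fixed by $\tau$. So $\ct(h)=cc'$ is fixed by an automorphism of order 2, and its trace is zero. By Lemma~\ref{lem:res}(b), $\cH'$ is consistent. Lemma~\ref{lem:normal} and Proposition~\ref{prop:zero} now provide $y$.
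\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that, for some fixed $k$, there are counterexamples for infinitely many $n$. We use them as the sequence of Section~\ref{sec:setting}. The common restriction identifies a subspace $U\subset\F_{2^n}$ of codimension $k$ with a subspace of $\F_2^N$. It also gives linear surjections $\psi\colon\F_{2^n}\to\F_2^{n-k}$ and $\psi'\colon\F_2^{N'}\to\F_2^{n-k}$ such that
\[\psi(B_F(x,y))=\psi'(B_T(x,y))\qquad\text{for all }x,y\in U.\]
Since $N'\leq n+k$, there is a linear map $\kappa\colon\F_2^{N'}\to\F_2^{2k}$ that is injective on $\ker\psi'$. On $U\times U$, the coordinates of $\kappa(B_T(x,y))$ can be written as $\tr(M_j(x)y)$ with alternating forms $M_1,\dots,M_{2k}$.

Since $N>n$, there is a subspace $Z\subset\F_2^N$ of dimension $k+1$ with $Z\cap U=0$. Choose forms $L_z\in\cE$, depending linearly on $z\in Z$, with $\psi(L_z(x))=\psi'(B_T(x,z))$ for all $x\in U$. The map $z\mapsto\lambda(L_z)^{1/\sigma}$ is $\F_2$-linear, and $U$ has codimension $k$. So there is a nonzero $z\in Z$ for which $y_0=\lambda(L_z)^{1/\sigma}$ lies in $U$. The form $L(x)=L_z(x)+xy_0^\sigma+x^\sigma y_0$ satisfies $\lambda(L)=0$.

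Apply Proposition~\ref{prop:solution} to $L$, to the $M_j$, and to the large subspace
\[U'=\{x\in U:\kappa(B_T(x,y_0+z))=0\}.\]
We obtain $x,y\in U'$ with $x\neq0$, $B_F(x,y+y_0)=L_z(x)$ and $\kappa(B_T(x,y))=0$. Hence both $\psi'$ and $\kappa$ vanish at $B_T(x,y+y_0+z)$, and this vector is zero. But $x$ is a nonzero element of $U$, while $y+y_0+z\notin U$. So $T$ is not APN, a contradiction.
\end{proof}

\section{Concluding Remarks}
We have shown that, in large dimension, the obstruction found in~\cite{BC} does not depend on maximum linearity: the Gold functions and their switchings have no quadratic APN extension in dimension $n+1$ at all. In particular, a chain of quadratic APN functions as in the conjecture of~\cite{BLP} cannot be continued beyond such a function once $n$ is large.

Let $N(n)$ be the least dimension greater than $n$ in which some Gold function over $\F_{2^n}$ has a quadratic APN extension. By Theorem~\ref{thm:ext} and Remark~\ref{rem:2n},
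\[N(n)-n\longrightarrow\infty\qquad\text{and}\qquad N(n)\leq2n.\]
We have not obtained a rate of growth, and we do not know whether $N(n)=2n$ for large $n$. An explicit value of $n_0(1)$ would also be of interest. Finally, our argument depends on the parametrization in Proposition~\ref{prop:trace}, which is special to Gold functions. It does not settle the question, left open in~\cite{BC}, of whether any quadratic APN function in dimension $n>7$ is 0-extendable.

\begin{thebibliography}{99}

\bibitem{BC}
C.~Beierle and C.~Carlet.
Gold functions and switched cube functions are not 0-extendable in dimension $n>5$.
\emph{Des. Codes Cryptogr.} 91 (2023). arXiv:2201.10510.

\bibitem{BK}
C.~Beierle and L.~K\"olsch.
Linearity bounds for APN functions.
arXiv:2609.35689, 2026.

\bibitem{BLP}
C.~Beierle, G.~Leander and L.~Perrin.
Trims and extensions of quadratic APN functions.
\emph{Des. Codes Cryptogr.} 90 (2022). arXiv:2108.13280.

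\bibitem{BGKV}
S.~H.~B\'en\'eteau, N.~Goluboff, L.~K\"olsch and D.~Vaghasiya.
On the Walsh spectra of quadratic APN functions.
arXiv:2510.12008, 2025.

\bibitem{BCL}
L.~Budaghyan, C.~Carlet and G.~Leander.
Constructing new APN functions from known ones.
\emph{Finite Fields Appl.} 15 (2009), 150--159.

\bibitem{EP}
Y.~Edel and A.~Pott.
A new almost perfect nonlinear function which is not quadratic.
\emph{Adv. Math. Commun.} 3 (2009), 59--81.

\bibitem{GT}
B.~Green and T.~Tao.
The distribution of polynomials over finite fields, with applications to the Gowers norms.
\emph{Contrib. Discrete Math.} 4 (2009), 1--36.

\bibitem{Jacobson}
N.~Jacobson.
\emph{Lie Algebras}. Interscience, 1962.

\bibitem{KI}
K.~Kalgin and V.~Idrisova.
The classification of quadratic APN functions in 7 variables and combinatorial approaches to search for APN functions.
\emph{Cryptogr. Commun.} 15 (2023).

\bibitem{Nyberg}
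K.~Nyberg.
Differentially uniform mappings for cryptography.
In \emph{EUROCRYPT '93}, LNCS 765, Springer, 1994, 55--64.

\bibitem{Ore}
O.~Ore.
Theory of non-commutative polynomials.
\emph{Ann. of Math.} 34 (1933), 480--508.

\bibitem{TPPA}
H.~Taniguchi, A.~Polujan, A.~Pott and R.~Arshad.
Changing almost perfect nonlinear functions on affine subspaces of small codimensions.
\emph{Electron. J. Combin.} 32(4) (2025), P4.61. arXiv:2501.03922.

\bibitem{TZ}
T.~Tao and T.~Ziegler.
The inverse conjecture for the Gowers norm over finite fields in low characteristic.
\emph{Ann. Comb.} 16 (2012), 121--188.

\end{thebibliography}

\end{document}
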